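\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts, mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\begin{document}
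\title[Connectedness of Calabi--Yau categories]{On the connectedness of smooth and proper Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth and proper Calabi--Yau category in characteristic zero has no negative Hochschild cohomology, and that its Hochschild cohomology in degree zero is reduced. The same holds for fractional Calabi--Yau categories.
\end{abstract}
\maketitle

\numberwithin{equation}{section}

\section{Introduction}
The ground field $k$ is algebraically closed of characteristic $0$. A \emph{category} is an idempotent complete pretriangulated dg category over $k$.

A smooth and proper category $\sC$ is \emph{Calabi--Yau of dimension $d$} if its Serre functor $S_\sC$ is isomorphic to the shift $[d]$. It is \emph{fractional Calabi--Yau} if some positive power of $S_\sC$ is a shift. Such categories occur as semiorthogonal components of derived categories of Fano varieties, in singularity theory, and in mirror symmetry.

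One says that $\sC$ is \emph{connected} if
\[
\HH^i(\sC)=0 \quad\text{for } i<0, \qquad \HH^0(\sC)=k.
\]
This condition, or its second half, is a standing hypothesis in the subject. It is used to rule out semiorthogonal decompositions (\cite[\S5]{Kuz19}), in the Hodge theory of two-dimensional Calabi--Yau categories (\cite{Per22}), and in the construction and deformation of group actions (\cite{BP23}). A connected category is \emph{indecomposable}, that is, it is not a product of two nonzero categories. The basic question is whether the converse holds for Calabi--Yau categories, or whether they can have nilpotent functions and functions of negative degree, as nonreduced and derived schemes do. The answer is known in the standard examples:
\begin{itemize}[leftmargin=*]
\item Derived categories of smooth projective varieties are connected by the Hochschild--Kostant--Rosenberg theorem.
\item Their equivariant categories under finite groups are treated in \cite{ACH19, Per21, BO23}.
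\item For many components of derived categories of Fano varieties, connectedness follows from the Hodge numbers of the ambient variety, or from the height of an exceptional collection (\cite{Kuz15, Kuz19}).
\end{itemize}
All of these arguments use a variety, and the definition of a smooth and proper category does not provide one. In the recent preprint \cite[\S7]{Pre26}, which deals with abstract Calabi--Yau categories, the vanishing of negative Hochschild cohomology still appears as a hypothesis.

Our main result answers the question in general.

\begin{thm}\label{main}
Let $\sC$ be a smooth and proper fractional Calabi--Yau category. Then $\HH^i(\sC)=0$ for $i<0$, and the ring $\HH^0(\sC)$ is reduced. Thus $\sC$ is a finite product of connected categories. If $\sC$ is Calabi--Yau of dimension $d$, then moreover $\HH_i(\sC)=0$ for $|i|>d$.
\end{thm}

Both conclusions on $\HH^*(\sC)$ fail for general smooth and proper categories; see Example~\ref{ex}. The theorem implies $d\geq 0$ when $\sC\neq 0$. For this inequality we refer to \cite[\S5]{Kuz19} and \cite{Pre26}, and we claim no novelty for it.

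As an application, we show that indecomposability and faithfulness of finite group actions are deformation invariant.

\begin{thm}\label{thm: family}
Let $R$ be a finitely generated $k$-algebra with connected spectrum. Let $\sC$ be a smooth and proper $R$-linear category whose fibers $\sC_s$ over the closed points $s\in\Spec R$ are Calabi--Yau of dimension $d$.
\begin{enumerate}
\item The number of indecomposable factors of $\sC_s$ does not depend on $s$.
\item Suppose that this number is $1$, and that a finite group $G$ acts $R$-linearly on $\sC$. Then the subgroup $\{g\in G\mid g|_{\sC_s}\cong\id\}$ does not depend on $s$.
\end{enumerate}
\end{thm}

The key step is Theorem~\ref{thm: trace}: in any smooth and proper category, an endomorphism has zero trace in Hochschild homology if it has negative degree, or has degree $0$ and is nilpotent. For finite-dimensional algebras of finite global dimension, the nilpotent case is a theorem of Lenzing \cite{Len69}, whose proof takes place in the abelian category of modules. We have no such abelian category. Instead we reduce modulo a large prime $p$, and recover the trace of $f$ from $f^{\otimes p}$ with its cyclic symmetry. This use of the Frobenius goes back to Kaledin's degeneration theorem \cite{Kal17}, and we follow Mathew's version \cite{Mat20} of the method. Hochschild classes attached to nilpotent elements of dg algebras were also studied by Efimov \cite{Efi20}.

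Section~\ref{sec: pre} fixes the notation and states the results on topological Hochschild homology that we need. Section~\ref{sec: trace} proves the vanishing of traces. Section~\ref{sec: cross} attaches a Calabi--Yau category to an autoequivalence of finite order. Section~\ref{sec: conn} contains the proofs of Theorems~\ref{main} and~\ref{thm: family}, followed by examples concerning the hypotheses.

\section{Preliminaries}\label{sec: pre}
All tensor products are derived. For a complex $V$ we write $H_m(V)=H^{-m}(V)$. A complex or spectrum is \emph{$c$-connective} if its homology or homotopy groups vanish in degrees $<c$. Group actions on categories are homotopy coherent.

\subsection{Calabi--Yau categories and traces}
For a dg algebra $A$, put $A^e=A\otimes A^{\op}$. Then $A$ is \emph{proper} if it is a perfect complex over the ground ring, and \emph{smooth} if it is a perfect $A^e$-module. The smooth and proper categories are those of the form $\Perf(A)$ for such an $A$, and one may take for $A$ the endomorphism algebra of any generator. The groups
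\[
\HH^i(A)=\Ext^i_{A^e}(A,A),\qquad \HH_i(A)=H_i(A\otimes_{A^e}A)
\]
depend only on $\Perf(A)$. They have finite total dimension and satisfy the K\"unneth formula. The algebra $\HH^*(A)$ is graded commutative, and the idempotents of $\HH^0(A)$ correspond to product decompositions of $\Perf(A)$. So $\Perf(A)$ is indecomposable exactly when $\HH^0(A)$ is local.

The Serre functor is given by the bimodule $A^*=\Hom_k(A,k)$. Thus $A$ is Calabi--Yau of dimension $d$ if $A^*\cong A[d]$ in the derived category of bimodules; no cyclic structure is required. Adjunction gives
\begin{equation}\label{eq: dual}
\HH_i(A)^*\cong\Ext^i_{A^e}(A,A^*),
\end{equation}
and the right-hand side is $\HH^{d+i}(A)$ in the Calabi--Yau case.

For an object $E$ of a category $\sC$, the inclusion of the Hochschild chains of length zero defines the \emph{trace}
\[
\tau\colon \Ext^{-m}(E,E)\rightarrow \HH_m(\sC).
\]

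\subsection{Topological Hochschild homology}\label{sec: THH}
A dg algebra $A$ over a commutative ring $R$ has an underlying ring spectrum, and hence a spectrum $\THH(A)$ with an action of the circle $S^1$. We write $\HH(A/R)$ for the Hochschild complex over $R$, and $(-)^{tC_p}$ for the Tate construction of the subgroup $C_p\subset S^1$ of prime order $p$. We use the following results.
\begin{enumerate}[label=(T\arabic*), leftmargin=*]
\item\label{T1} (\cite{AMN18, Mat20}) There is an $S^1$-equivariant equivalence
\[
\THH(A)\otimes_{\THH(R)}R\simeq\HH(A/R).
\]
For a commutative $R$-algebra $R'$, one has
\[
\THH(A\otimes_RR')\simeq\THH(A)\otimes_{\THH(R)}\THH(R').
\]
If $A$ is smooth and proper over $R$, then $\THH(A)$ is a perfect $\THH(R)$-module.

\item\label{T2} (\cite[\S\S III.1--III.3]{NS18}) For a spectrum $X$ there is a natural map $\Delta_p\colon X\rightarrow (X^{\otimes p})^{tC_p}$, the \emph{Tate diagonal}. By its construction, the cyclotomic Frobenius $\varphi$ fits into a commutative square
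\[
\begin{tikzcd}
A \arrow[r, "\Delta_p"] \arrow[d, "\iota"'] & (A^{\otimes p})^{tC_p} \arrow[d, "\iota_p^{tC_p}"]\\
\THH(A) \arrow[r, "\varphi"] & \THH(A)^{tC_p}.
\end{tikzcd}
\]
Here the tensor power is over the sphere spectrum $\Sph$. The map $\iota$ is the inclusion of the $0$-simplices of the cyclic bar construction. The $C_p$-equivariant map $\iota_p\colon A^{\otimes p}\rightarrow\THH(A)$ is the inclusion of the $0$-simplices of its $p$-fold edgewise subdivision.

\item\label{T3} Let $\kappa$ be a perfect field of characteristic $p$. By B\"okstedt's theorem, $\pi_*\THH(\kappa)=\kappa[\sigma]$ with $\sigma$ of degree $2$. If $A$ is smooth and proper over $\kappa$, then $\varphi$ induces an equivalence
\[
\THH(A)[\sigma^{-1}]\simeq\THH(A)^{tC_p}
\]
(\cite[\S4]{Mat20}, based on \cite{AMN18}). In particular, $\pi_*(\THH(\kappa)^{tC_p})$ is a graded field.

\item\label{T4} (\cite{LM00}) Let $\sO$ be the local ring of a number field at an unramified prime over $p$. Then $\pi_0\THH(\sO)=\sO$, and $\pi_i\THH(\sO)=0$ for $0<i<2p-1$.

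\item\label{T5} (Relative degeneration, \cite{Mat20}) If $R$ is a $\QQ$-algebra and $A$ is smooth and proper over $R$, then all $\HH_i(A/R)$ are finitely generated projective $R$-modules. Consequently they commute with base change.
\end{enumerate}

\section{Vanishing of traces}\label{sec: trace}
This section makes no Calabi--Yau assumption. We first show that the Frobenius is injective on reductions modulo large primes. The first half of the argument is taken from \cite{Mat20}.

\begin{lem}\label{lem: inj}
Let $\sO$ be as in \ref{T4}, with residue field $\kappa$. Let $A_\sO$ be a smooth and proper dg $\sO$-algebra, and put $A=A_\sO\otimes_\sO\kappa$. Suppose that the modules $\HH_i(A_\sO/\sO)$ are free and vanish for $|i|>a$, where $0\leq a<p$. Then the composite
\[
\pi_*\THH(A)\xrightarrow{\ \varphi\ }\pi_*\big(\THH(A)^{tC_p}\big)\longrightarrow\pi_*\big(\HH(A/\kappa)^{tC_p}\big)
\]
is injective.
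\end{lem}

\begin{proof}
Put $T=\THH(\sO)$ and $M=\THH(A_\sO)$. By \ref{T1}, the $T$-module $M$ is perfect, hence bounded below, and $M\otimes_T\sO=\HH(A_\sO/\sO)$. Since $\pi_0T=\sO$, the functor $-\otimes_T\sO$ preserves the lowest nonzero homotopy group of a bounded below module. So $M$ is $(-a)$-connective. By \ref{T4}, the fiber of $M\rightarrow M\otimes_T\sO$ is then $(2p-1-a)$-connective.

As $2p-1-a>a$, a homogeneous basis of $\HH_*(A_\sO/\sO)$ lifts to $\pi_*M$. This gives a map to $M$ from a finite sum of shifts of $T$. Its cofiber is bounded below and is killed by $-\otimes_T\sO$, so it is zero. By base change, $\pi_*\THH(A)$ is a free $\kappa[\sigma]$-module. Hence $\varphi$ is injective on homotopy groups by \ref{T3}.

Now consider the second map. Since $\pi_*\THH(\kappa)$ is concentrated in even degrees, $\sigma$ lifts to a class $u\in\pi_2(\THH(\kappa)^{hS^1})$. Multiplication by $u$ gives a cofiber sequence
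\[
\THH(\kappa)[2]\rightarrow\THH(\kappa)\rightarrow\kappa
\]
of $S^1$-equivariant $\THH(\kappa)$-modules. Tensoring with $\THH(A)$ and taking Tate constructions, we obtain a cofiber sequence
\[
\THH(A)^{tC_p}[2]\xrightarrow{\ \bar u\ }\THH(A)^{tC_p}\longrightarrow\HH(A/\kappa)^{tC_p},
\]
where $\bar u\in\pi_2(\THH(\kappa)^{tC_p})$ is the image of $u$. The class $\bar u$ lies in a graded field and maps to zero in the nonzero ring $\pi_*(\kappa^{tC_p})$. Therefore $\bar u=0$, and the second map is injective as well.
\end{proof}

To treat nilpotent elements, we need an estimate for the universal example.

\begin{lem}\label{lem: free}
Let $\kappa$ be a field and $N\geq1$. Let $F=\kappa\langle x,y\rangle$ be the free dg algebra with $x$ of homological degree $0$, $y$ of homological degree $1$, and $dy=x^N$. Give $x$ weight $1$ and $y$ weight $N$. Then the weight $w$ part of $\HH_i(F/\kappa)$ vanishes whenever $w\geq 2N(i+1)$.
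\end{lem}

\begin{proof}
We indicate the weight by a subscript, and first prove the same bound for $F$ itself.

\begin{claim}\label{clm: F}
We have $H_i(F)_w=0$ for $w\geq 2N(i+1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm: F}]
This is clear for $i<0$, and we proceed by induction on $i$. The part of $F$ of positive weight is $xF\oplus yF$. It contains $xF$ as a subcomplex, and the quotient is a shift of $F$. So for $w>0$ there is an exact sequence
\[
H_i(F)_{w-1}\xrightarrow{\ x\cdot\ }H_i(F)_w\longrightarrow H_{i-1}(F)_{w-N}.
\]
By induction, the first map is surjective for $w\geq 2Ni+N$. Hence
\[
x^N\cdot\colon H_i(F)_{w-N}\rightarrow H_i(F)_w
\]
is surjective for $w\geq 2Ni+2N$. But this map is zero, because $x^N=dy$.
\end{proof}

The diagonal bimodule of $F$ is the cone of $\Omega^1_F\rightarrow F\otimes F$, where the bimodule $\Omega^1_F$ of noncommutative differentials is semifree on two generators corresponding to $x$ and $y$. So $\HH(F/\kappa)_w$ is an iterated extension of $F_w$, $F_{w-1}[1]$ and $F_{w-N}[2]$. By Claim~\ref{clm: F}, none of these has homology in degree $i$ when $w\geq 2N(i+1)$.
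\end{proof}

\begin{thm}\label{thm: trace}
Let $\sC$ be a smooth and proper category, $E$ an object of $\sC$, and $f\in\Ext^{-m}(E,E)$. Suppose that $m>0$, or that $m=0$ and $f$ is nilpotent. Then $\tau(f)=0$ in $\HH_m(\sC)$.
\end{thm}

\begin{proof}
After adding a generator to $E$ and extending $f$ by zero, we may assume that $\sC=\Perf(A)$, $E=A$ and $f\in H_m(A)$. If $m=0$, choose $N\geq 1$ with $f^N=0$. If $m>0$, put $N=1$. Assume that $\tau(f)\neq0$.

\medskip
\noindent\emph{Step 1: Reduction modulo $p$.} By To\"en's theorem \cite{Toe08}, $A$ descends to a smooth and proper dg algebra $A_R$ over a finitely generated subring $R\subset k$. Enlarging $R$, we may assume that $f$ comes from $H_m(A_R)$, and that $f^N=0$ holds there if $m=0$. The complex $\HH(A_R/R)$ is perfect. After inverting a nonzero element of $R$, all $\HH_i(A_R/R)$ are free, and one coordinate of $\tau(f)$ in a basis is a unit. Fix $a\geq0$ such that $\HH_i(A_R/R)=0$ for $|i|>a$. These properties are preserved by every base change.

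By the Nullstellensatz, there is a homomorphism from $R$ to a number field. Its image lies in the local ring $\sO$ at all but finitely many primes. Choose such a prime which is unramified and has residue characteristic
\[
p\geq 2N(a+1),
\]
and let $\kappa$ be its residue field. From now on $A$ denotes $A_R\otimes_R\kappa$. Then $\tau(f)\neq0$ in $\HH_m(A/\kappa)$, and Lemma~\ref{lem: inj} applies to $A$.

\medskip
\noindent\emph{Step 2: The $p$-th power of $f$.} View $f$ as a map of spectra $\Sph[m]\rightarrow A$. We show that the $C_p$-equivariant map
\[
\psi\colon \Sph[m]^{\otimes p}\xrightarrow{\ f^{\otimes p}\ }A^{\otimes p}\xrightarrow{\ \iota_p\ }\THH(A)\longrightarrow\HH(A/\kappa)
\]
is equivariantly null-homotopic.

If $m=0$, let $F$ be as in Lemma~\ref{lem: free}. If $m>0$, let $F=\kappa\langle x\rangle$ with zero differential, where $x$ has homological degree $m$ and weight $1$. In both cases there is a morphism of dg algebras $F\rightarrow A$ that sends $x$ to a cycle representing $f$. Moreover, the weight $p$ summand $\HH(F/\kappa)_p$ is $(a+1)$-connective. For $m=0$ this is Lemma~\ref{lem: free}. For $m>0$ it holds because every Hochschild chain of weight $p$ has degree at least $pm$.

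The composite $F^{\otimes p}\rightarrow\THH(F)\rightarrow\HH(F/\kappa)$ factors through the $0$-simplices $F^{\otimes_\kappa p}$ of the subdivided cyclic bar construction over $\kappa$. This construction is graded by weight, compatibly with the action of $C_p$. Since $x$ has weight $1$, the map $\psi$ therefore factors equivariantly as
\[
\Sph[m]^{\otimes p}\longrightarrow\HH(F/\kappa)_p\longrightarrow\HH(A/\kappa).
\]
The middle term is $(a+1)$-connective, and the last term has no homotopy above degree $a$. So the space of maps between them is contractible, and so is its space of homotopy $C_p$-fixed points. Hence $\psi$ is equivariantly null-homotopic.

\medskip
\noindent\emph{Step 3: Conclusion.} By \ref{T2} and the naturality of $\Delta_p$, the map of Lemma~\ref{lem: inj} sends $\iota(f)\in\pi_m\THH(A)$ to the class of
\[
\Sph[m]\xrightarrow{\ \Delta_p\ }\big(\Sph[m]^{\otimes p}\big)^{tC_p}\xrightarrow{\ \psi^{tC_p}\ }\HH(A/\kappa)^{tC_p}.
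\]
This class is zero by Step~2, so $\iota(f)=0$ by Lemma~\ref{lem: inj}. But the image of $\iota(f)$ in $\HH_m(A/\kappa)$ is $\tau(f)\neq 0$, a contradiction.
\end{proof}

\section{Crossed products by autoequivalences of finite order}\label{sec: cross}
The constructions of this section are variants of standard facts on equivariant categories (see \cite{Per21, BO23, BP23}). We give the proofs because we cannot assume connectedness. If $g$ is an automorphism of a dg algebra $A$, then $Ag$ denotes the twisted bimodule with $ga=g(a)g$.

\begin{lem}\label{lem: strict}
Let $\sC$ be an indecomposable smooth and proper category, and $\Phi$ an autoequivalence with $\Phi^\ell\cong\id$ for some $\ell\geq1$. Then there are a dg algebra $A$, an action of a finite cyclic group $\langle g\rangle$ on $A$, and an equivalence $\sC\simeq\Perf(A)$ under which $\Phi$ is given by the bimodule $Ag$.
\end{lem}

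\begin{proof}
Let $\Aut(\sC)$ be the space of autoequivalences, and $\mathfrak m$ the maximal ideal of $\HH^0(\sC)$. We have
\[
\pi_1\Aut(\sC)=k^\times\times(1+\mathfrak m),\qquad \pi_{i}\Aut(\sC)=\HH^{1-i}(\sC)\quad (i\geq2).
\]
For a finite group $G$, the obstructions to lifting a homomorphism $G\rightarrow\pi_0\Aut(\sC)$ to an action lie in the groups $H^{i+2}(G,\pi_i\Aut(\sC))$ with $i\geq1$. Since $1+\mathfrak m$ and the $\HH^{1-i}(\sC)$ are $\QQ$-vector spaces, the only obstruction lies in $H^3(G,k^\times)\cong H^4(G,\ZZ)$.

The group $H^4(\ZZ/\ell,\ZZ)$ is generated by the square of a class in $H^2$, and the inflation of that class to $\ZZ/\ell^2$ is divisible by $\ell$. So the obstruction vanishes on $G=\ZZ/\ell^2$, and this group acts on $\sC$ with a generator acting by $\Phi$.

If $E$ generates $\sC$, then $\bigoplus_{h\in G}hE$ is an equivariant generator. Its endomorphism algebra carries a coherent action of $G$, which can be rectified to an action by automorphisms on a quasi-isomorphic dg algebra $A$.
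\end{proof}

\begin{nota}\label{nota: B}
Let $A$ be a smooth and proper dg algebra with an action of a cyclic group $G=\langle g\rangle$ of order $n$. Let $G$ act diagonally on $A'=A^{\otimes n}$, and put
\[
B=A'\rtimes G=\bigoplus_{h\in G}A'h.
\]
The algebra $B$ is graded by $G$, and so are $\HH_*(B)$ and the algebra $\HH^*(B)$. We denote the components by a subscript $h\in G$.
\end{nota}

\begin{lem}\label{lem: B}
With Notation~\ref{nota: B}, we have the following.
\begin{enumerate}
\item The dg algebra $B$ is smooth and proper.
\item For $h\in G$, we have
\[
\HH^*(B)_h=\big(\Ext^*_{A^e}(A,Ah)^{\otimes n}\big)^G.
\]
For $h=1$ this is an isomorphism of algebras. If $x\in\Ext^j_{A^e}(A,Ah)$ is an eigenvector of $G$, then $x^{\otimes n}$ is a nonzero element of $\HH^{nj}(B)_h$.
\item Suppose that $\HH^0(A)$ is local and that $A^*\cong Ah[d]$ for some $h\in G$. Then $B^*\cong B[nd]$. If $h=1$, this isomorphism can be chosen to respect the $G$-gradings.
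\end{enumerate}
\end{lem}

\begin{proof}
The equivariant $A'$-bimodules are the modules over the subalgebra $\Gamma=(A')^e\rtimes G$ of $B^e$, where $G$ is embedded diagonally. Since $n$ is invertible, $\Ext_\Gamma^*=(\Ext_{(A')^e}^*)^G$. Write $\Ind=B^e\otimes_\Gamma-$.

As $G$ is abelian, each $A'h\subset B$ is an equivariant subbimodule for the conjugation action, and $B$ is the direct sum of its right translates. The same holds for the subbimodule $(A')^*\subset B^*$ of functionals that vanish on all $A'h$ with $h\neq1$. Hence
\begin{equation}\label{eq: ind}
\Ind(A'h)\cong B\quad\text{for all } h\in G,\qquad \Ind\big((A')^*\big)\cong B^*.
\end{equation}

(1) Properness is clear. The $\Gamma$-module $A'$ is a direct summand of $\Gamma\otimes_{(A')^e}A'$, so it is perfect. Hence $B=\Ind(A')$ is a perfect $B^e$-module.

(2) By adjunction,
\[
\HH^*(B)=\Ext^*_\Gamma(A',B)=\bigoplus_{h\in G}\Ext^*_{(A')^e}(A',A'h)^G,
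\]
and we apply the K\"unneth formula. The inclusion of the summand with $h=1$ is induced by the functor $\Ind$, so it is multiplicative. The eigenvalues of $g$ are $n$-th roots of unity, so $x^{\otimes n}$ is invariant.

(3) The space $\Hom_{A^e}(Ah[d],A^*)$ is a free module of rank one over the local ring $\HH^0(A)$. Its elements which are not isomorphisms form a $G$-stable hyperplane. By complete reducibility, some isomorphism $\theta$ is an eigenvector. Then $\theta^{\otimes n}$ is invariant, so it gives an isomorphism $A'h[nd]\cong(A')^*$ of $\Gamma$-modules. We conclude by applying $\Ind$ and using \eqref{eq: ind}.
\end{proof}

\section{Connectedness of Calabi--Yau categories}\label{sec: conn}
We apply Theorem~\ref{thm: trace} to the diagonal bimodule. The Calabi--Yau condition is used through the following lemma.

\begin{lem}\label{lem: diag}
Let $A$ be a smooth and proper Calabi--Yau dg algebra of dimension $d$, and put $\sD=\Perf(A^e)$. Then the trace of the object $A\in\sD$,
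\[
\tau\colon\HH^{-m}(A)=\Ext^{-m}_{\sD}(A,A)\rightarrow\HH_m(\sD),
\]
is injective for every $m$.
\end{lem}

\begin{proof}
The category $\sD$ is Calabi--Yau of dimension $2d$. So there is an isomorphism of bimodules $\theta\colon\sD\rightarrow\sD^*[-2d]$, where $\sD^*(E,E')=\sD(E',E)^*$. At the object $A$ it gives an isomorphism
\[
\theta_A\colon\Ext_\sD^{2d+m}(A,A)\xrightarrow{\ \sim\ }\Ext_\sD^{-m}(A,A)^*.
\]
Let $0\neq x\in\HH^{-m}(A)$, and choose $y\in\HH^{2d+m}(A)$ with $\theta_A(y)(x)\neq0$. Consider the class
\[
\eta=y\otimes1\in\HH^{2d+m}(A^e)=\HH^{2d+m}(\sD).
\]
As a natural transformation, it acts on a bimodule $M$ by $y\otimes_A\id_M$. In particular $\eta_A=y$.

By the adjunction \eqref{eq: dual} for $\sD$, the morphism $\theta\circ\eta\colon\sD\rightarrow\sD^*[m]$ defines a linear form on $\HH_m(\sD)$. On a chain $f\in\sD(E,E)$ of length zero, this form takes the value $\pm(\theta\circ\eta)(\id_E)(f)$. Its value on $\tau(x)$ is therefore $\pm\theta_A(y)(x)\neq0$.
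\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First suppose that $\sC=\Perf(A)$ is Calabi--Yau of dimension $d$. Let $x\in\HH^*(A)$ have negative degree, or be nilpotent of degree $0$. The category $\Perf(A^e)$ is smooth and proper, so $\tau(x)=0$ by Theorem~\ref{thm: trace}. Hence $x=0$ by Lemma~\ref{lem: diag}. Serre duality in $\Perf(A^e)$ gives $\HH^j(A)\cong\HH^{2d-j}(A)^*$, so $\HH^j(A)=0$ unless $0\leq j\leq 2d$. By \eqref{eq: dual}, it follows that $\HH_i(A)=0$ for $|i|>d$.

Now suppose that $S_\sC^\ell\cong[e]$ with $\ell\geq1$. We may assume that $\sC$ is indecomposable. Homogeneous elements of nonzero degree in $\HH^*(\sC)$ are nilpotent, so this algebra is local with residue field $k$. The same is then true of $\HH^*(\sC)^{\otimes\ell}$. Hence the tensor power $\sC^{\otimes\ell}$ is indecomposable. Its autoequivalence $\Phi=S_{\sC^{\otimes \ell}}[-e]$ satisfies $\Phi^\ell\cong\id$. By Lemma~\ref{lem: strict}, we can write $\sC^{\otimes\ell}=\Perf(A)$ with $A^*\cong Ag[e]$. By Lemma~\ref{lem: B}, the associated dg algebra $B$ is smooth, proper and Calabi--Yau.

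Let $I\subset\HH^*(A)$ be the sum of $\HH^{<0}(A)$ and the nilradical of $\HH^0(A)$. It is a graded subspace which is stable under $g$. If $I\neq0$, it contains a homogeneous eigenvector $x$. By Lemma~\ref{lem: B}(2), the element $x^{\otimes n}\in\HH^*(B)$ is nonzero, and it has negative degree or is nilpotent of degree $0$. This contradicts the first paragraph. So $I=0$, and we conclude because $\HH^*(\sC)$ is a graded subalgebra of $\HH^*(A)=\HH^*(\sC)^{\otimes\ell}$.

In both cases $\HH^0(\sC)$ is a finite-dimensional reduced commutative algebra, hence a product of copies of $k$. The corresponding factors of $\sC$ are connected.
\end{proof}

For a nontrivial automorphism of a smooth projective variety, there are no morphisms of degree $\leq 0$ from the structure sheaf of the diagonal to that of the graph. Theorem~\ref{main} yields a categorical version of this fact.

\begin{prop}\label{prop: finite}
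Let $\sC$ be an indecomposable smooth and proper Calabi--Yau category, and $\Phi$ an autoequivalence of finite order. Then $\Ext^j(\id,\Phi)=0$ for $j<0$. Moreover, $\Ext^0(\id,\Phi)\neq0$ if and only if $\Phi\cong\id$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem: strict}, we may assume that $\sC=\Perf(A)$ and $\Phi=Ag$. By Lemma~\ref{lem: B} with $h=1$, Theorem~\ref{main} applies to the associated dg algebra $B$. Suppose that $\Ext^j_{A^e}(A,Ag)\neq0$ for some $j\leq0$, and choose an eigenvector $x$ in this space. Then $z=x^{\otimes n}$ is a nonzero element of $\HH^{nj}(B)_g$. By Theorem~\ref{main}, we have $j=0$ and $z^n\neq0$.

Since $\sC$ is connected, Lemma~\ref{lem: B}(2) gives $\HH^0(B)_1=k$. This space contains $z^n$, so $z$ is an automorphism of the bimodule $B$. It is homogeneous for the $G$-grading, so its component $x^{\otimes n}\colon A'\rightarrow A'g$ is an isomorphism. By the K\"unneth formula, $x$ is bijective on cohomology. Thus $\Phi\cong\id$. The converse is clear.
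\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: family}]
(1) By Theorem~\ref{main} and \eqref{eq: dual}, the number of indecomposable factors of $\sC_s$ equals
\[
\dim\HH^0(\sC_s)=\dim\HH_{-d}(\sC_s).
\]
By \ref{T5}, this is the rank of the projective module $\HH_{-d}(\sC/R)$.

(2) We may assume that $G=\langle g\rangle$ is cyclic of order $n$, and we show that the condition $g|_{\sC_s}\cong\id$ does not depend on $s$. As at the end of the proof of Lemma~\ref{lem: strict}, write $\sC=\Perf(A)$, where $G$ acts on the dg $R$-algebra $A$ by automorphisms. Form $B$ as in Notation~\ref{nota: B}, with tensor products over $R$. The proof of Lemma~\ref{lem: B}(1) shows that $B$ is smooth and proper over $R$.

By Proposition~\ref{prop: finite}, the groups $\Ext^j_{A_s^e}(A_s,A_sg)$ vanish for $j<0$. So Lemma~\ref{lem: B}(2) gives
\[
\HH^0(B_s)_g=\big(\Ext^0_{A_s^e}(A_s,A_sg)^{\otimes n}\big)^G.
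\]
This space is nonzero exactly when $\Ext^0_{A_s^e}(A_s,A_sg)$ is nonzero, that is, when $g|_{\sC_s}\cong\id$. On the other hand, it is dual to $\HH_{-nd}(B_s)_{g^{-1}}$ by Lemma~\ref{lem: B}(3) and \eqref{eq: dual}. By \ref{T5}, the latter space is the fiber at $s$ of a direct summand of the projective module $\HH_{-nd}(B/R)$. Its dimension is therefore constant.
\end{proof}

We end with examples in which one of the hypotheses is dropped.

\begin{exmp}\label{ex}
\begin{enumerate}[leftmargin=*]
\item Let $A$ be the path algebra of the Kronecker quiver with arrows of cohomological degrees $0$ and $2$, and let $V$ be the span of the arrows. Then $A$ is smooth and proper, and $\HH^*(A)=k\oplus(\operatorname{End}(V)/k)[-1]$. In particular $\HH^{-1}(A)\neq0$.

Next, let $A$ be the ordinary algebra with two vertices, two opposite arrows $a$ and $b$, and the relation $ab=0$. It has global dimension $2$, so it is smooth and proper. The element $ba$ is nonzero, central and of square zero. So neither conclusion on $\HH^*$ in Theorem~\ref{main} holds without a condition on the Serre functor.

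\item Let $A=k[\epsilon]/(\epsilon^2)$, with $\epsilon$ of even cohomological degree $d\leq0$. Then $A$ is proper and $A^*\cong A[d]$, but $A$ is not smooth. The element $\epsilon$ defines nonzero classes in $\HH^d(A)$ and in $\HH_{-d}(A)$. So smoothness is needed in Theorems~\ref{main} and~\ref{thm: trace}. The smooth algebra $k[t]$, with $t$ of degree $-2$, shows that properness is needed in Theorem~\ref{thm: trace}.

\item Consider a family of projective K3 surfaces over a smooth curve, and a spherical object $E$ on one fiber which does not deform to first order. The twist in the pushforward of $E$ to the total space restricts to the square of the spherical twist in $E$ on that fiber (\cite{HT06}), and to the identity on all other fibers. So Theorem~\ref{thm: family}(2) does not extend to infinite groups.
\end{enumerate}
\end{exmp}

\end{document}
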